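\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1: }}

\begin{document}

\title{A Sharp Central Limit Theorem for Non-Stationary Strongly Mixing Random Fields with Degenerate Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradley and Tone proved a Lindeberg central limit theorem for non-stationary strongly mixing random fields on $\Z^d$ with $\rho'(1)<1$. That assumption keeps the ratio $R_n$ of the sum of the variances to the variance of the sum bounded. We assume only that $\rho'(m)<1$ for some $m$, and we allow $R_n$ to be unbounded. The central limit theorem is proved under a Lindeberg condition in which small values are measured by their $p$-th power with the weight $R_n^\theta$. For bounded $R_n$ this is the usual Lindeberg condition. We find all pairs $(p,\theta)$ for which the theorem holds: every $\theta\ge0$ is allowed if $d=1$, while for $d\ge2$ it is necessary and sufficient that $\theta>\max\{0,((d-2)p-2d)/4\}$. No mixing rate is assumed.

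\smallskip\noindent{\bf Keywords} Central limit theorem, non-stationary random fields, strong mixing, maximal correlation, Lindeberg condition, Lyapunov condition.

\noindent{\bf Mathematics Subject Classification} 60F05, 60G60.
\end{abstract}

\section{Introduction}

A sum of weakly dependent spatial observations can fluctuate much less than its terms suggest, because neighboring terms may cancel. For the discrete divergence of an i.i.d.\ vector field, for example, the variance of the sum over a cube is of the order of the surface and not of the volume. The central limit theorem (CLT) of Bradley and Tone \cite{BT} needs neither stationarity nor a mixing rate, but it excludes such cancellation. This paper determines how much cancellation can be allowed.

For two $\sigma$-fields $\mathcal A,\mathcal B$ in a probability space, let
\[
\alpha(\mathcal A,\mathcal B):=\sup_{A\in\mathcal A,\,B\in\mathcal B}|P(A\cap B)-P(A)P(B)|,\qquad
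\rho(\mathcal A,\mathcal B):=\sup_{f\in L^2(\mathcal A),\,g\in L^2(\mathcal B)}|\mathrm{Corr}(f,g)|.
\]
Let $X=(X_k,k\in\Z^d)$ be a real random field, and let $\mathcal F_Q$ be generated by $(X_k,k\in Q)$. For $m\in\N$, put
\[
\alpha(X,m):=\sup\alpha(\mathcal F_Q,\mathcal F_{Q'}),\qquad \rho'(X,m):=\sup\rho(\mathcal F_Q,\mathcal F_{Q'}).
\]
The first supremum is over the half-spaces $Q=\{k:k_u\le j\}$, $Q'=\{k:k_u\ge j+m\}$, with $1\le u\le d$ and $j\in\Z$. The second is over the nonempty finite sets $Q,Q'$ for which there is a direction $u$ such that $|k_u-k'_u|\ge m$ for all $k\in Q$, $k'\in Q'$. These sets may be interlaced. A family indexed by a box $B(L):=\prod_{u=1}^d\{1,\dots,L_u\}$, $L\in\N^d$, is extended by zero to $\Z^d$.

By an \emph{array} we mean a sequence of fields $X^{(n)}=(X^{(n)}_k,k\in B(L_n))$ of centered, square-integrable random variables such that $S_n:=\sum_kX_k^{(n)}$ has variance $\sigma_n^2>0$. The mixing assumptions are
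\begin{gather}
\alpha(m):=\sup_n\alpha(X^{(n)},m)\to0\quad\text{as }m\to\infty,\label{alpha}\\
\rho'(m):=\sup_n\rho'(X^{(n)},m)<1\quad\text{for some }m\in\N.\label{rho}
\end{gather}
The amount of cancellation is measured by
\[
R_n:=\max\Big\{1,\ \sigma_n^{-2}\sum_kE\big(X_k^{(n)}\big)^2\Big\}.
\]
The main theorem of \cite{BT} states that $S_n/\sigma_n\Rightarrow N(0,1)$ under \eqref{alpha}, the assumption $\rho'(1)<1$, and the Lindeberg condition
\begin{equation}\label{lind}
\forall\varepsilon>0,\qquad\sigma_n^{-2}\sum_kE\big(X_k^{(n)}\big)^2I\big(|X_k^{(n)}|>\varepsilon\sigma_n\big)\to0 .
\end{equation}
(The symbol $\Rightarrow$ stands for convergence in distribution.) The assumption $\rho'(1)<1$ forces $\sup_nR_n<\infty$, by Theorem \ref{lower} below. Assumption \eqref{rho} puts no restriction on $R_n$.

Our main result is Theorem \ref{main}, and Theorem \ref{sharp} is its converse. Section 2 collects background results. Section 3 contains two blocking lemmas and the case of bounded variables for $d=1$. Section 4 proves variance and moment bounds by an induction on scales, and Section 5 uses them to treat bounded variables for $d\ge2$. Section 6 completes the proof by truncation. The examples that prove Theorem \ref{sharp} are in Section 7.

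For $p>2$, define
\[
\theta_d(p):=\max\Big\{0,\ \frac{(d-2)p-2d}{4}\Big\}.
\]

\begin{Thm}\label{main}
Let $d\in\N$, $p>2$ and $\theta\ge0$. If $d\ge2$, suppose that $\theta>\theta_d(p)$. Suppose that an array satisfies \eqref{alpha}, \eqref{rho} and
\begin{equation}\label{L}
\lim_{n\to\infty}\ \sum_{k\in B(L_n)}E\min\bigg\{\Big|\frac{X_k^{(n)}}{\sigma_n}\Big|^2,\ R_n^{\theta}\,\Big|\frac{X_k^{(n)}}{\sigma_n}\Big|^p\bigg\}=0 .
\end{equation}
Then $S_n/\sigma_n\Rightarrow N(0,1)$ as $n\to\infty$.
\end{Thm}

\begin{Thm}\label{sharp}
Let $d\ge2$ and $p>2$, and let $\xi$ be any bounded random variable with mean $0$ and variance $1$. There is an array such that, as $n\to\infty$,
\[
\rho'(X^{(n)},2)\to0,\qquad R_n^{\theta_d(p)}\,\sigma_n^{-p}\sum_kE|X_k^{(n)}|^p\to0,\qquad S_n/\sigma_n\Rightarrow\xi .
\]
\end{Thm}

Since each box is finite, the array in Theorem \ref{sharp} has $\alpha(m)\le\rho'(m)\to0$. So the two theorems decide, for every $d\geq1$, $p>2$ and $\theta\ge0$, whether \eqref{alpha}, \eqref{rho} and \eqref{L} imply the CLT. In particular, Lyapunov's condition of any one order $p>2$ is sufficient when $d=1$, and no order is sufficient when $d\ge2$. An arbitrarily small power of $R_n$ restores the CLT exactly when $(d-2)p\le2d$, that is, up to the Sobolev exponent.

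Condition \eqref{L} involves no moments beyond the second. Here are three ways to verify it.

\begin{Cor}\label{cor}
Under \eqref{alpha} and \eqref{rho}, each of the following implies $S_n/\sigma_n\Rightarrow N(0,1)$.
\begin{itemize}
\item[(a)] Condition \eqref{lind} holds and $\sup_nR_n<\infty$.
\item[(b)] For some $\gamma>\max\{0,(d-2)/4\}$, condition \eqref{lind} holds with the level $\varepsilon\sigma_n$ replaced by $\varepsilon\sigma_nR_n^{-\gamma}$.
\item[(c)] For some $p>2$ and $\beta>\max\{2/p,\,1-2/d\}$, one has $\sup_{n,k}E|X_k^{(n)}|^p<\infty$, $|B(L_n)|\to\infty$ and $\sigma_n^2\ge|B(L_n)|^\beta$.
\end{itemize}
Equality cannot be allowed in the bound on $\beta$, nor, if $d\ge2$, in the bound on $\gamma$.
\end{Cor}

For instance, for uniformly bounded variables on a cube of side $N$ in dimension $d\ge2$, a variance of order $N^{d-2+\delta}$, $\delta>0$, is enough.

Part (a) already contains Theorem 1.1 of \cite{BT}. It also contains Theorem 6.1 there, which allows \eqref{rho} but requires the ratio of variances to be bounded on subsets of the box as well. For $d=1$, part (a) is due to Peligrad (\cite{P}, Theorem 2.1). Janson \cite{J21} showed that the bound on $R_n$ is unnecessary for $m$-dependent arrays with $d=1$, and asked whether it can be dropped from Peligrad's theorem. Theorem \ref{main} shows that it can if \eqref{lind} is strengthened to \eqref{L} with $\theta=0$. We do not treat that question for \eqref{lind} itself.

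Other results that allow unbounded $R_n$ use quantitative assumptions on the dependence. Hafouta \cite{H1,H2} treats $d=1$ under mixing rates together with maximal moment or $\phi$-mixing conditions. The method of cumulants allows the variance to be any positive power of the volume, when all moments are bounded and the dependence has finite range \cite{J88} or decays fast \cite{BYY}. By Corollary \ref{cor}, without a mixing rate the critical power for $d\ge3$ is $1-2/d$.

\section{Background Results}

From now on all fields are centered, square-integrable, and zero outside a finite set. We write
\[
S(X,F):=\sum_{k\in F}X_k,\quad S(X):=\sum_kX_k,\quad \sigma(X):=\|S(X)\|_2,\quad V(X):=\sum_kEX_k^2 .
\]
Fix $r<1$, an integer $m_0\ge2$, and a nonincreasing sequence $a(m)\to0$ with $a(1)=1$. Let $\cC$ be the class of fields on $\Z^d$ or on $\Z$ such that $\rho'(X,m_0)\le r$ and $\alpha(X,m)\le a(m)$ for all $m$. An array satisfying \eqref{alpha} and \eqref{rho} lies in such a class. It is immediate that the following operations preserve $\cC$:
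\begin{itemize}
\item replacing each $X_k$ by a centered square-integrable function of $X_k$;
\item summing over the cells of a product of partitions into consecutive intervals;
\item summing over the slices $\{k:k_u=j\}$, $j\in\Z$.
\end{itemize}
Constants $C$ may depend on $d,p,r,m_0,a(\cdot)$ and on other parameters that have been fixed, but never on the field.

We use two inequalities from Bradley's book. They are Theorems 28.9 and 29.30 of \cite{B}.

\begin{Thm}\label{lower}
If $\rho'(X,1)\le r$, then $V(X)\le\big(\frac{1+r}{1-r}\big)^d\sigma(X)^2$.
\end{Thm}

\begin{Thm}\label{ros}
For each $q\ge2$ there is $C=C(d,q,r,m_0)$ such that $\rho'(X,m_0)\le r$ implies
\[
E|S(X)|^q\le C\Big[\sum_kE|X_k|^q+V(X)^{q/2}\Big].
\]
In particular, $\sigma(X)^2\le CV(X)$.
\end{Thm}

(For $d=1$, Theorem \ref{ros} is also contained in Theorem 2.1 of \cite{UP}. The general case follows by applying it to slices, one direction at a time.)

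We also use three classical facts, all of which can be found in \cite{B}. If $f$ is $\mathcal A$-measurable and $g$ is $\mathcal B$-measurable, then
\begin{equation}\label{cov}
|\Cov(f,g)|\le12\,\alpha(\mathcal A,\mathcal B)^{1/2}\|f\|_4\|g\|_4,\qquad
|Efg-EfEg|\le16\,\alpha(\mathcal A,\mathcal B)\|f\|_\infty\|g\|_\infty .
\end{equation}
The first bound is Davydov's inequality, and the second holds for complex $f,g$. Finally, by a theorem of Kolmogorov and Rozanov \cite{KR}, the maximal correlation of two jointly Gaussian vectors equals the largest correlation between linear functions of them.

\section{Blocking Lemmas and the Case $d=1$}

In Sections 3--5 the goal is the CLT for sequences of fields such that
\begin{equation}\label{red}
X^{(n)}\in\cC,\qquad|X^{(n)}_k|\le1,\qquad\sum_kE|X_k^{(n)}|^p\le1,\qquad\sigma_n:=\sigma(X^{(n)})\to\infty .
\end{equation}
The first lemma bounds the variance that is created by cutting a sequence into blocks.

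\begin{Lem}\label{cut}
Let $Y\in\cC$ be indexed by $\Z$, and let $(I_h)$ be consecutive finite intervals covering its support. Let $G_h$ consist of the last $m_0$ points of $I_h$ (all of $I_h$ if it is shorter), and let $G:=\bigcup_hG_h$. Then
\[
\sum_hES(Y,I_h)^2\le C\Big[\sigma(Y)^2+\sum_{j\in G}EY_j^2\Big].
\]
\end{Lem}

\begin{proof}
The sets $I_h\setminus G_h$ are more than $m_0$ apart, so the sequence of sums over them has $\rho'(\cdot,1)\le r$. By Theorem \ref{lower}, $\sum_hES(Y,I_h\setminus G_h)^2\le CE(S(Y)-S(Y,G))^2$. By Theorem \ref{ros}, both $ES(Y,G)^2$ and $\sum_hES(Y,G_h)^2$ are at most $C\sum_{j\in G}EY_j^2$.
\end{proof}

For a centered random variable $W$, put $\Delta_t(W):=|Ee^{itW}-\exp(-t^2EW^2/2)|$. Call a sequence $(W_n)$ \emph{asymptotically Gaussian} if $\Delta_t(W_n)\to0$ for every real $t$. By elementary estimates,
\begin{equation}\label{Delta}
|\Delta_t(W)-\Delta_t(W')|\le2|t|\,\|W-W'\|_2,\qquad\Delta_t(W)\le|t|^3E|W|^3 .
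\end{equation}
The next lemma adapts the separation of heavy and light slices in Section 4 of \cite{BT}.

\begin{Lem}\label{glue}
Suppose $Y^{(n)}\in\cC$ and $\sup_n\sum_k\|Y_k^{(n)}\|_4^2<\infty$. Suppose that $S(Y^{(n)},F_n)$ is asymptotically Gaussian whenever the sets $F_n$ have bounded diameters. Then $S(Y^{(n)})$ is asymptotically Gaussian.
\end{Lem}

\begin{proof}
Write $Y=Y^{(n)}$ and $\mu(F):=\sum_{k\in F}\|Y_k\|_4^2$. We may assume $\mu(\Z^d)\le1$. Theorem \ref{ros} gives $\|S(Y,F)\|_4^2\le C\mu(F)$. Fix $t$ and positive integers $b,m$.

Consider one direction and the corresponding marginal of $\mu$. Using quantiles, choose a nonempty set $\Pi\subset\Z$ of at most $b$ points such that every interval missing $\Pi$ has mass at most $1/b$. For some $s\in\{0,\dots,b-1\}$, the set
\[
\{x\in\Z:\ sm<\operatorname{dist}(x,\Pi)\le(s+1)m\}
\]
has mass at most $1/b$. Remove it, and split the remaining integers into clusters wherever two consecutive ones are more than $m$ apart. There are at most $2b+1$ clusters. Each one either lies within distance $sm$ of $\Pi$, and then has diameter at most $bm(2bm+1)$, or lies in an interval missing $\Pi$.

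Do this in every direction, and call the products of clusters \emph{cells}. There are at most $(2b+1)^d$ cells, and the complement of their union has mass at most $d/b$. The cells can be split off from one another successively, first in direction 1, then in direction 2, and so on, each time across a gap wider than $m$. By \eqref{cov}, the characteristic function of the sum over all cells factorizes, and its variance is additive, up to errors $C(b)a(m)^{1/2}$. With \eqref{Delta} this gives
\[
\Delta_t(S(Y))\le Cb^{-1/2}+C(b)a(m)^{1/2}+\sum_{\text{cells }F}\Delta_t(S(Y,F)).
\]
The cells with $\mu(F)\le1/b$ contribute at most $C\sum\mu(F)^{3/2}\le Cb^{-1/2}$. The other cells have diameter bounded in terms of $b$ and $m$, so their contribution tends to $0$ as $n\to\infty$. Let $n\to\infty$, then $m\to\infty$, then $b\to\infty$.
\end{proof}

\begin{Lem}\label{one}
If $d=1$ and \eqref{red} holds, then $S(X^{(n)})/\sigma_n\Rightarrow N(0,1)$.
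\end{Lem}

\begin{proof}
Call $X\in\cC$ \emph{admissible} if $|X_k|\le1$, $\sigma(X)\le1$ and $\sum_kE|X_k|^p\le1$.

\step{1} We form blocks of bounded variance, much as in \cite{H1}. Suppose $X\in\cC$, $|X_k|\le1$ and $\sigma(X)^2+\sum_kE|X_k|^p\le T$, where $T\ge1$. We claim that the support is covered by at most $CT$ consecutive intervals, on each of which $X/C$ is admissible.

Move from left to right, and close the current interval $I$ as soon as $\|S(X,I)\|_2\ge b$ or $\sum_{k\in I}E|X_k|^p\ge1$. On each interval these two quantities are at most $b+1$ and $2$. If there are $K$ intervals, then at most $T+1$ of them have $\|S(X,I)\|_2<b$. Lemma \ref{cut} gives $(K-T-1)b^2\le C(T+m_0K)$. The choice $b^2=2Cm_0$ proves the claim.

\step{2} Let $q:=2p$. Let $A_N\le N^q$ be the supremum of $E|S(X)|^q$ over the admissible $X$ supported in an interval of $N$ points. We show that $\sup_NA_N<\infty$.

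Take such an $X$ and $\eta\in(0,1)$. Let $X'_k$ be $X_kI(|X_k|\le\eta/2)$ minus its mean. The field $X-X'$ is bounded by $2$, and $V(X-X')\le(\eta/2)^{2-p}$. By Theorem \ref{ros}, $E|S(X-X')|^q\le C(\eta)$ and $\sigma(X')^2\le C\eta^{2-p}$. Hence Step 1 applies to $X'/\eta$ with $T=C\eta^{-p}$. Theorem \ref{ros} for the resulting block sums gives
\[
E|S(X')|^q\le C\eta^q\big[\eta^{-p}A_N+\eta^{-pq/2}\big].
\]
Thus $A_N\le C\eta^{p}A_N+C(\eta)$, where $C$ does not depend on $\eta$ and neither constant depends on $N$. Choose $\eta$ with $C\eta^p\le1/2$.

\step{3} Apply Step 1 to $X^{(n)}$ with $T=\sigma_n^2+1$. There are $O(\sigma_n^2)$ block sums, and their $L^4$ norms are bounded by Step 2. Lemma \ref{glue} therefore applies to the block sums divided by $\sigma_n$.
\end{proof}

\section{Induction on Scales}

For $d\ge2$, a sharp cut can create a variance proportional to its area, which is too much for our purpose. We use overlapping blocks with sloping weights. For $\ell\in\N$ and $i,x\in\Z$, define the \emph{tents}
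\[
\Lambda_{\ell,i}(x):=\max\{0,1-|x/\ell-i|\}.
\]
For $i,k\in\Z^d$ put $\Lambda_{\ell,i}(k):=\prod_u\Lambda_{\ell,i_u}(k_u)$, and define the field $T_\ell X$ by
\[
(T_\ell X)_i:=\sum_k\Lambda_{\ell,i}(k)X_k .
\]
The tents sum to $1$, so $S(T_\ell X)=S(X)$. For $X\in\cC$, Theorem \ref{ros} gives $V(T_\ell X)\le CV(X)$. On $\Z$, the function $\Lambda_{K\ell,i}$ is linear between consecutive multiples of $\ell$, so $T_KT_\ell=T_{K\ell}$. If two indices differ by at least $m\ge2$ in some direction, the supports of their tents are at distance at least $(m-2)\ell+2\ge m$ in that direction. Hence $T_\ell$ preserves $\cC$.

\begin{Lem}\label{onestep}
There is a constant $C_0$ such that, for every $Y\in\cC$ indexed by $\Z$,
\begin{align}
V(T_KY)&\le C_0\big[\sigma(Y)^2+K^{-1}V(Y)\big]&&(K\ge1),\label{rough}\\
V(T_KY)&\le C_0\Big[\sigma(Y)^2+K^{-2}V(Y)+\sum_{3\le|j-j'|<K^2}|EY_jY_{j'}|\Big]&&(K\ge4).\label{fine}
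\end{align}
\end{Lem}

\begin{proof}
Average Lemma \ref{cut} over the $L$ partitions of $\Z$ into intervals of $L$ points. Each point lies in $G$ for at most $m_0$ of them, so
\begin{equation}\label{avg}
\frac1L\sum_{|I|=L}ES(Y,I)^2\le C\big[\sigma(Y)^2+L^{-1}V(Y)\big],
\end{equation}
where the sum is over intervals. The tent $\Lambda_{K,i}$ is the average of the indicators of the $K$ intervals of $K$ points that contain $Ki$. So \eqref{rough} follows from Jensen's inequality and \eqref{avg} with $L=K$.

For \eqref{fine} we use the identity behind the IMS localization formula (see \cite{CFKS}, Chapter 3). Fix an interval $I$ of $K^2$ points, and let $\mathcal I$ be the set of $i$ for which $\Lambda_{K,i}$ is supported in $I$. For any choice of signs, put $w:=\frac12\sum_{i\in\mathcal I}\pm\Lambda_{K,i}$ and $\tilde w:=(1-w^2)^{1/2}$. Since $|w|\le1/2$,
\[
|\tilde w(j)-\tilde w(j')|\le|w(j)-w(j')|\le\min\{1,|j-j'|/K\}.
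\]
Also
\[
w(j)w(j')+\tilde w(j)\tilde w(j')=1-\tfrac12(w(j)-w(j'))^2-\tfrac12(\tilde w(j)-\tilde w(j'))^2 .
\]
Multiply by $EY_jY_{j'}$, sum over $j,j'\in I$, drop the nonnegative term $E(\sum_{j\in I}\tilde w(j)Y_j)^2$, and average over the signs. The result is
\[
\frac14\sum_{i\in\mathcal I}E(T_KY)_i^2\le ES(Y,I)^2+\sum_{j,j'\in I}\min\Big\{1,\frac{|j-j'|^2}{K^2}\Big\}|EY_jY_{j'}| .
\]
Now sum over $I$ and divide by $K^2$. Each tent is supported in $K^2-2K+2\ge K^2/2$ of the intervals, and each pair $j,j'$ lies in at most $K^2$ of them. The pairs with $|j-j'|\le2$ contribute at most $CK^{-2}V(Y)$. Together with \eqref{avg} for $L=K^2$, this proves \eqref{fine}.
\end{proof}

To bound the last sum in \eqref{fine} by strong mixing, one needs fourth moments. To bound fourth moments by Theorem \ref{ros}, one needs the variances of the tent sums. We shall improve the two bounds alternately.

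For the rest of this section, assume $p>2$ and $(d-2)p\le2d$. Fix finite constants $c_q$, $q\ge2$, and let $\cD$ be the class of $X\in\cC$ on $\Z^d$ with $\|X_k\|_q\le c_q$ for all $k$ and $q$. Put
\[
M(X):=\Big(\sum_k\|X_k\|_2^p\Big)^{1/p}.
\]
We say that $X$ has \emph{side} $N$ if it vanishes outside some cube of $N^d$ points. In that case H\"older's inequality gives
\begin{equation}\label{sob}
V(X)\le N^{d(1-2/p)}M(X)^2\le N^2M(X)^2 .
\end{equation}
A \emph{weight} is a function $w:\Z^d\to[0,1]$, and $wX:=(w(k)X_k)_k$. Multiplication by a weight preserves $\cD$ and the side, and does not increase $M$.

\begin{Lem}\label{scales}
Let $\delta>0$ and $q\ge2$. There is a constant $C$ such that, if $\ell\le N$ are powers of $2$ and $X\in\cD$ has side $N$, then
\begin{align}
V(T_\ell X)&\le C\big[\sigma(X)^2+(N/\ell)^{d+1}N^\delta(1+M(X)^2)\big],\label{var}\\
\|S(X)\|_q^2&\le C\big[\sigma(X)^2+N^\delta(1+M(X)^2)\big].\label{mom}
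\end{align}
\end{Lem}

\begin{proof}
Write $\sigma=\sigma(X)$ and $M=M(X)$. All the scales $N,\ell,h,K$ below are powers of $2$ (including $1$). Given a direction $u$, let $Z$ be the sequence of slice sums of $X$ in that direction, and put $X^{\ell,j}_k:=\Lambda_{\ell,j}(k_u)X_k$. Then $(T_\ell Z)_j=S(X^{\ell,j})$. For $\ell\le N$, at most $3N/\ell$ of the fields $X^{\ell,j}$ are nonzero. Put
\[
v(\ell):=V(T_\ell Z)=\sum_j\sigma(X^{\ell,j})^2 .
\]
For $\kappa\in[0,1]$, consider the statements
\begin{align*}
A(\kappa):&\qquad v(\ell)\le C\big[\sigma^2+(N/\ell)^2N^\delta(1+N^\kappa M^2)\big],\\
B(\kappa):&\qquad\|S(X)\|_q^2\le C\big[\sigma^2+N^\delta(1+N^\kappa M^2)\big].
\end{align*}
Each is meant for all $\delta>0$ and $q\ge2$, with $C$ independent of $u$, of $\ell\le N$, and of the field $X\in\cD$ of side $N$.

\step{1} Statement $A(1)$ follows from \eqref{rough}, since $V(Z)\le CV(X)\le CN^2M^2$.

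Suppose $A(\kappa)$ holds. Apply it in direction 1, then in direction 2 to each of the resulting fields, and so on. In direction $u$ it is applied to at most $(3N/\ell)^{u-1}$ fields. Thus $A(\kappa)$ implies
\begin{equation}\label{full}
V(T_\ell X)\le C\big[\sigma^2+(N/\ell)^{d+1}N^\delta(1+N^\kappa M^2)\big].
\end{equation}

\step{2} \emph{$A(\kappa)$ implies $B(\kappa)$.} Fix $J\in\N$. Let $K\ge2$ be the least power of $2$ with $K^J\ge N$, so that $K\le2N^{1/J}$. Put $\Gamma:=K^{d+1}N^\delta(1+N^\kappa M^2)$. We show, for $j=0,\dots,J$, that every field $X'=wX$ of side $K^j$ satisfies
\begin{equation}\label{ind}
E|S(X')|^q\le C\big[\sigma(X')^q+K^{dj}\Gamma^{q/2}\big],
\end{equation}
where $C$ may depend on $J$ but not on $K$.

For $j=0$ there is one site, and $\Gamma\ge1$. For $j\ge1$, take $\ell:=\max\{1,K^{j-1}/2\}$ and $Y:=T_\ell X'$. By \eqref{full}, $V(Y)\le C[\sigma(X')^2+\Gamma]$. At most $(3K)^d$ of the $Y_i$ are nonzero, and each is the sum of a weighted field of side $K^{j-1}$. Theorem \ref{ros} and the induction hypothesis give
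\[
E|S(X')|^q\le C\Big[V(Y)^{q/2}+\sum_i\|Y_i\|_2^q+(3K)^dK^{d(j-1)}\Gamma^{q/2}\Big].
\]
As $\sum_i\|Y_i\|_2^q\le V(Y)^{q/2}$, this proves \eqref{ind}. For $j=J$ we obtain
\[
\|S(X)\|_q^2\le C\big[\sigma^2+N^{2d/q+(d+1)/J+\delta}(1+N^\kappa M^2)\big].
\]
Since $J$ and $q$ can be taken arbitrarily large and $\|\cdot\|_q$ increases with $q$, statement $B(\kappa)$ follows.

\step{3} \emph{$B(\kappa)$ implies $A(\kappa')$, where $\kappa':=\kappa p/(p+2)$.} We may assume $\delta<1$. Let $\ell\le N$ and $Y:=T_\ell Z$. We have $\sum_jM(X^{\ell,j})^p\le M^p$. So $B(\kappa)$ for the fields $X^{\ell,j}$ and H\"older's inequality give
\[
\sum_j\|Y_j\|_4^2\le C_1\big[v(\ell)+N^\delta e(\ell)\big],\qquad e(\ell):=N/\ell+(N/\ell)^{1-2/p}N^\kappa M^2 .
\]
Fix $K\ge4$ with $K^\delta\ge2C_0$. If $|j-j'|\ge3$, then $Y_j$ and $Y_{j'}$ depend on half-spaces more than $\ell$ apart. By \eqref{cov}, the last sum in \eqref{fine} is at most $24K^2a(\ell)^{1/2}\sum_j\|Y_j\|_4^2$. Fix $\ell_0$ with $24C_1K^2a(\ell_0)^{1/2}\le K^{-2}$. Then \eqref{fine} yields
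\begin{equation}\label{rec}
v(K\ell)\le K^{\delta-2}v(\ell)+C_0\big[\sigma^2+N^\delta e(\ell)\big]\qquad(\ell_0\le\ell\le N).
\end{equation}

Given $h\le N$, write $h=K^mh_0$, where $h_0<K\ell_0$, and $h_0\ge\ell_0$ if $m\ge1$. Iterate \eqref{rec} $m$ times, starting from $v(h_0)\le CV(X)\le CN^2M^2$. Since $e(h/K^i)\le K^ie(h)$ and $\sum_iK^{(\delta-1)i}<\infty$, we get
\begin{equation}\label{vh}
v(h)\le C\big[\sigma^2+N^\delta\big((N/h)^2M^2+e(h)\big)\big].
\end{equation}

For $h$ near $N$ this is no improvement on the exponent $\kappa$. We therefore stop at an intermediate scale $h\le\ell$ and pass from $h$ to $\ell$ by \eqref{rough}, which gives $v(\ell)\le C_0[\sigma^2+(h/\ell)v(h)]$. With $t:=N/h$, it follows from \eqref{vh} that
\[
v(\ell)\le C\big[\sigma^2+(N/\ell)N^\delta\big(1+tM^2+t^{-2/p}N^\kappa M^2\big)\big].
\]
Let $t$ be the least power of $2$ that is at least $\max\{N^{\kappa'},N/\ell\}$. Then $1\le h\le\ell$, $t\le2(N/\ell)N^{\kappa'}$, and $t^{-2/p}N^\kappa\le N^{\kappa'}$. This proves $A(\kappa')$.

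\step{4} By Steps 1--3, $A(\kappa)$ holds for $\kappa=(p/(p+2))^i$, for every $i\ge0$. These numbers tend to $0$ and $\delta$ is arbitrary, so $A(0)$ holds. Now \eqref{var} is \eqref{full} with $\kappa=0$, and \eqref{mom} is $B(0)$.
\end{proof}

\section{General Lemma}

\begin{Lem}\label{general}
Suppose $p>2$, $(d-2)p\le2d$, and \eqref{red} holds. Suppose there is $D>0$ such that $V(X^{(n)})\le\sigma_n^D$ for all large $n$. Then $S(X^{(n)})/\sigma_n\Rightarrow N(0,1)$.
\end{Lem}

\begin{proof}
We take $n$ large and write $X=X^{(n)}$.

\step{1} \emph{Reduction to a box of polynomial size.} Put $\zeta:=\sigma_n^{-2D/(p-2)}\le1$, and give the site $k$ the mass $EX_k^2$. In each direction, cover the projection of the support by consecutive intervals, each of which is a single point or has marginal mass at most $\zeta$. Use as few intervals as possible. Then any two adjacent ones have total mass more than $\zeta$, so there are at most $2V(X)/\zeta+1$ of them.

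Let $Y\in\cC$ be the field of sums over the products of these intervals. Then $S(Y)=S(X)$, and $Y$ has side $N\le\sigma_n^{D'}$ for a constant $D'$. Each product is a single site or has mass at most $\zeta$. By Theorem \ref{ros} and \eqref{red}, $\|Y_i\|_q\le c_q$ for constants $c_q$ that do not depend on $n$, and
\[
M(Y)^p\le\sum_kE|X_k|^p+C\zeta^{p/2-1}V(X)\le1+C .
\]
Thus Lemma \ref{scales} applies to all fields $wY$, with $M$ bounded.

\step{2} \emph{Induction over a bounded number of scales.} Fix an integer $J\ge(d+2)D'$, and let $K=K_n\ge2$ be the least power of $2$ with $K^J\ge N$. Then $K^{d+2}=O(\sigma_n^2)$. We prove the following for $j=0,\dots,J$.

\begin{quote}
If $w_n$ are weights supported in cubes of side $O(K^j)$, and $\sigma(w_nY)=O(\sigma_n)$, then $S(w_nY)/\sigma_n$ is asymptotically Gaussian.
\end{quote}

\noindent The case $j=J$ gives the lemma. For $j=0$, the sum has a bounded number of terms, so $S(w_nY)/\sigma_n\to0$ in $L^2$.

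Let $j\ge1$, $\ell:=K^{j-1}$ and $W:=T_\ell(w_nY)$. We use Lemma \ref{scales} with $\delta=1/J$, so that the $\delta$-th power of every side involved is $O(K)$. By \eqref{var}, $V(W)=O(\sigma_n^2+K^{d+2})$. There are $O(K^d)$ nonzero $W_i$, and \eqref{mom} applies to each of them. Therefore
\[
\sum_i\|W_i\|_4^2=O\big(V(W)+K^{d+1}\big)=O(\sigma_n^2).
\]
If the sets $F_n$ have bounded diameters, then $S(W,F_n)=S(w'_nY)$, where the weight $w'_n:=w_n\sum_{i\in F_n}\Lambda_{\ell,i}$ is supported in a cube of side $O(K^{j-1})$. Also $\sigma(w_n'Y)^2\le CV(W)=O(\sigma_n^2)$. By the induction hypothesis, $S(W,F_n)/\sigma_n$ is asymptotically Gaussian. By Lemma \ref{glue}, so is $S(W)/\sigma_n=S(w_nY)/\sigma_n$.
\end{proof}

\section{Lindeberg Condition and Truncation}

\begin{proof}[Proof of Theorem \ref{main}]
Normalize so that $\sigma_n=1$, and omit the index $n$. Let $X'_k$ be $X_kI(R^\theta|X_k|^{p-2}\le1)$ minus its mean. By \eqref{L},
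\begin{equation}\label{trunc}
V(X-X')\to0,\qquad V(X')\le R,\qquad\sum_kE|X_k'|^p=o(R^{-\theta}).
\end{equation}
Suppose $(d-2)p>2d$. Put $p_*:=2d/(d-2)$ and $s:=(p_*-2)/(p-2)\in(0,1)$, so that $(1-s)/s=\theta_d(p)$. By H\"older's inequality,
\[
\sum_kE|X'_k|^{p_*}\le V(X')^{1-s}\Big(\sum_kE|X'_k|^p\Big)^s=o\big(R^{-s(\theta-\theta_d(p))}\big).
\]
In this case replace $(p,\theta)$ by $(p_*,s(\theta-\theta_d(p)))$. So in all cases \eqref{trunc} holds with $(d-2)p\le2d$, and with $\theta>0$ if $d\ge2$.

By Theorem \ref{ros}, $\sigma(X')\to1$. Define $\varepsilon$ by $\varepsilon^{2p}:=\sum_kE|X_k'|^p$. Then $\varepsilon>0$ for large $n$, and $\varepsilon\to0$. Let $X''_k$ be $X'_kI(|X'_k|\le\varepsilon)$ minus its mean. We have $V(X'-X'')\le\varepsilon^{2-p}\varepsilon^{2p}\to0$. By Theorem \ref{ros} again, $\|S(X)-S(X'')\|_2\to0$.

For large $n$, the fields $W:=X''/(2\varepsilon)$ satisfy \eqref{red}, because $|W_k|\le1$, $\sum_kE|W_k|^p\le\varepsilon^p$ and $\sigma(W)\sim1/(2\varepsilon)$. If $d\ge2$, then \eqref{trunc} gives $R\le\varepsilon^{-2p/\theta}$ for large $n$, and hence $V(W)\le\sigma(W)^{3+2p/\theta}$ for large $n$. By Lemma \ref{one} if $d=1$, and by Lemma \ref{general} if $d\ge2$, we get $S(X'')/\sigma(X'')\Rightarrow N(0,1)$. Slutsky's theorem finishes the proof.
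\end{proof}

\begin{proof}[Proof of sufficiency in Corollary \ref{cor}]
For $\gamma\ge0$ and $\varepsilon>0$, the sum in \eqref{L} is at most
\[
\sigma_n^{-2}\sum_kE\big(X_k^{(n)}\big)^2I\big(|X_k^{(n)}|>\varepsilon\sigma_nR_n^{-\gamma}\big)+\varepsilon^{p-2}R_n^{1+\theta-\gamma(p-2)} .
\]
For (a), take $\gamma=0$ and any $p>2$, $\theta>\theta_d(p)$. For (b), choose $p$ with $(d-2)p\le2d$ and $\theta:=\gamma(p-2)-1>0$. For (c), if $d\ge3$, first replace $p$ by $\min\{p,2d/(d-2)\}$. Then $\theta_d(p)=0$ and $\beta p>2$. Since $R_n=O(|B(L_n)|)$, the sum in \eqref{L} is $O(|B(L_n)|^{\theta+1-\beta p/2})$, which tends to $0$ for small $\theta>0$.
\end{proof}

\section{Optimality}

Both examples have the form $X_k=G_k+\xi h_k$, where $G$ is a centered Gaussian field independent of $\xi$, and $h$ is deterministic. The Gaussian part cancels, exactly or nearly, in the total sum, but it conceals $\xi$ from at least one of any two separated sets. We write $f\cdot G:=\sum_kf(k)G_k$. Constants may now depend on $\|\xi\|_\infty$.

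\begin{Lem}\label{hide}
Let $Q,Q'$ be finite sets. Suppose that, for all real $f$ supported in $Q$ and $g$ supported in $Q'$,
\[
|\Cov(f\cdot G,g\cdot G)|\le\varepsilon\|f\cdot G\|_2\|g\cdot G\|_2,\qquad|g\cdot h|\le\varepsilon\|g\cdot G\|_2 .
\]
Then the field $X$ has $\rho(\mathcal F_Q,\mathcal F_{Q'})\le\varepsilon+\chi^{1/2}$, where $\chi:=\exp(4\|\xi\|_\infty^2\varepsilon^2)-1$.
\end{Lem}

\begin{proof}
Let $\varphi\in L^2(\mathcal F_Q)$ and $\psi\in L^2(\mathcal F_{Q'})$ have variance $1$. Given $\xi$, the field is a translate of $G$. By the Kolmogorov--Rozanov theorem and the Cauchy--Schwarz inequality, $|E\Cov(\varphi,\psi\mid\xi)|\le\varepsilon$.

Let $P_x$ be the law of $(G_k+xh_k,\,k\in Q')$. The second hypothesis says that the restriction of $h$ to $Q'$ has Cameron--Martin norm at most $\varepsilon$. Hence $\int(dP_x/dP_y-1)^2dP_y\le e^{\varepsilon^2(x-y)^2}-1\le\chi$ for $|x|,|y|\le\|\xi\|_\infty$. It follows that
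\[
\big(E(\psi\mid\xi=x)-E(\psi\mid\xi=y)\big)^2\le\chi\Var(\psi\mid\xi=y).
\]
Integration in $x$ and $y$ gives $\Var E(\psi\mid\xi)\le\chi$. So the covariance of $E(\varphi\mid\xi)$ and $E(\psi\mid\xi)$ is at most $\chi^{1/2}$ in absolute value.
\end{proof}

In both examples we fix $\eta\in(0,1/2]$, put $\lambda:=1+\eta^2$, and construct one field. The array is obtained by letting $\eta\to0$. In bounding $\rho'(X,2)$ we need only consider nonempty subsets $Q,Q'$ of the box. To \emph{put noise of variance $c$} on a pair of sites means to add an $N(0,c)$ variable at one site and subtract it at the other, independently of everything else.

\begin{proof}[Proof of Theorem \ref{sharp} when $(d-2)p\ge2d$]
The construction makes sense for every $d\ge2$. Let $N=2^J$, with $J$ large. We use the box $\{0,\dots,N\}^d$, which can be translated into $\N^d$.

\step{1} \emph{A quadratic form on a line.} Let $w$ be a function on $\{0,\dots,N\}$. For a dyadic interval $I=[x,y]=[i2^j,(i+1)2^j]\subseteq[0,N]$, put $\nabla_Iw:=w(y)-w(x)$. If $j\ge1$, also put $\nabla_I^2w:=w(x)-2w(\frac{x+y}2)+w(y)$. Summing over the dyadic intervals of length $2^j$, define
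\[
B_j(w):=2^{-j}\sum_I(\nabla_Iw)^2,\qquad D_j(w):=2^{-j}\sum_I(\nabla^2_Iw)^2=B_{j-1}(w)-B_j(w).
\]
With $\omega_0:=1$ and $\omega_j:=\lambda^j-\lambda^{j-1}=\eta^2\lambda^{j-1}$, let
\[
\cE(w):=\sum_{j=0}^J\omega_jB_j(w)=\lambda^JB_J(w)+\sum_{j=1}^J\lambda^{j-1}D_j(w).
\]
Then $\sum_{j\ge1}\omega_jD_j\le\eta^2\cE$. Since $B_j$ decreases in $j$, also $\lambda^jB_j\le\cE$, so $(\nabla_Iw)^2\le(2/\lambda)^j\cE(w)$ when $I$ has length $2^j$. Each point is joined to $0$ by dyadic intervals of distinct lengths. Therefore
\begin{equation}\label{morrey}
\max_xw(x)^2\le CN\lambda^{-J}\cE(w)\qquad\text{if $w$ vanishes at some point.}
\end{equation}

Suppose the supports of $f$ and $g$ are at distance at least $2$. Then $\nabla_If\,\nabla_Ig=0$ for intervals of length $1$. For longer intervals,
\[
|\nabla_If\,\nabla_Ig|\le|\nabla^2_If|\,|\nabla_Ig|+|\nabla_If|\,|\nabla^2_Ig| .
\]
Indeed, if the left side is nonzero, then each of $f,g$ vanishes at one endpoint. One of them also vanishes at the midpoint, and for that one $|\nabla_I^2|=|\nabla_I|$. By the Cauchy--Schwarz inequality, the bilinear form of $\cE$ satisfies
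\begin{equation}\label{cross}
|\cE(f,g)|\le2\eta\,\cE(f)^{1/2}\cE(g)^{1/2}.
\end{equation}

\step{2} \emph{The field.} On every line of the box parallel to an axis, put noise of variance $\omega_j2^{-j}$ on the endpoints of each dyadic interval of length $2^j$, $0\le j\le J$. The resulting field $G$ has
\[
S(G)=0,\qquad EG_k^2\le8d,\qquad E(f\cdot G)^2=\sum_{\text{lines}}\cE(f|_{\text{line}}).
\]
Let $\tau^2:=N^{d-2}\lambda^{J/2}$ and $h_k:=\tau(N+1)^{-d}\le1$. Then $S(X)=\tau\xi$ and $\sigma(X)=\tau$.

Let $Q,Q'$ be at distance at least $2$ in direction $u$, and let $f,g$ be supported in $Q,Q'$ respectively. Summing \eqref{cross} over the lines shows that $|\Cov(f\cdot G,g\cdot G)|\le2\eta\|f\cdot G\|_2\|g\cdot G\|_2$. The function $g$ vanishes on a hyperplane $\{k_u=x\}$ through a point of $Q$. So \eqref{morrey} applies on each of the $(N+1)^{d-1}$ lines in direction $u$, and
\[
(g\cdot h)^2\le\tau^2(N+1)^{-d}\sum_kg(k)^2\le C\tau^2N^{2-d}\lambda^{-J}E(g\cdot G)^2=C\lambda^{-J/2}E(g\cdot G)^2 .
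\]
For large $J$, Lemma \ref{hide} applies with $\varepsilon=2\eta$ and gives $\rho'(X,2)\le C\eta$.

Finally, $E|X_k|^p\le C$, and the variance ratio is $R\le CN^2$. Since $2\theta_d(p)+d=(d-2)p/2$,
\[
R^{\theta_d(p)}\tau^{-p}\sum_kE|X_k|^p\le C\lambda^{-pJ/4},
\]
and this is at most $\eta$ for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} when $(d-2)p<2d$]
Here $\theta_d(p)=0$. It suffices to give an example with $d=2$ for every $p>2$, since the other sides of the box may be taken equal to $1$.

Choose $s\in\N$ with $\lambda^{-s/4}\le\eta$, and let $J:=2^s$. Integers $1=b_0<b_1<\dots<b_J$ will be chosen at the end. Let $H_j:=\{b_{j-1}+1,\dots,b_j\}$ and $H:=\bigcup_jH_j$. Give each $x\in H_j$ the mass $\mu(x):=1/|H_j|$. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and the norm of $L^2(H,\mu)$.

\step{1} \emph{An operator.} For $1\le i\le s$, divide $H$ into consecutive groups of $2^i$ sets $H_j$, and let $P_i$ be the orthogonal projection onto the functions that are constant on each group. Let $P_0:=\mathrm{Id}$ and $P_{s+1}:=0$. Define
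\[
A:=\eta^2\sum_{i=1}^s\lambda^{-i}P_i,\qquad\text{so that}\qquad \mathrm{Id}-A=\sum_{i=0}^s\lambda^{-i}(P_i-P_{i+1}).
\]
Then $0\le A\le \mathrm{Id}$. For this example put $\cE(v):=\langle v,(\mathrm{Id}-A)v\rangle$. We claim that, if $v$ is supported in $H_1\cup\dots\cup H_j$ and $w$ in $H_j\cup\dots\cup H_J$, then
\begin{equation}\label{corner}
|\langle Av,w\rangle|\le5\eta\,\cE(v)^{1/2}|w| .
\end{equation}
Let $\psi_i$ be the indicator of the group of $2^i$ sets that contains $H_j$, normalized to have norm $1$. No other group meets both supports, so $\langle P_iv,w\rangle=\langle v,\psi_i\rangle\langle w,\psi_i\rangle$. We have $P_l\psi_i=\psi_i$ for $l\le i$, and $|P_l\psi_i|^2=2^{i-l}$ for $i\le l\le s$. Hence
\[
\langle v,\psi_i\rangle^2\le\cE(v)\langle\psi_i,(\mathrm{Id}-A)^{-1}\psi_i\rangle\le\cE(v)\sum_{l\ge i}\lambda^l2^{i-l}\le4\lambda^i\cE(v).
\]
The matrix $\langle\psi_i,\psi_l\rangle=2^{-|i-l|/2}$ has row sums less than $6$, so $\sum_i\langle w,\psi_i\rangle^2\le6|w|^2$. Therefore
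\[
\langle Av,w\rangle^2\le24\eta^4\sum_{i\ge1}\lambda^{-i}\,\cE(v)|w|^2=24\eta^2\cE(v)|w|^2,
\]
which proves \eqref{corner}.

\step{2} \emph{The field.} Let $U(v),U'(v)$ be centered jointly Gaussian variables, linear in $v\in L^2(H,\mu)$, with
\[
EU(v)^2=EU'(v)^2=|v|^2,\qquad EU(w)U'(v)=-\langle Av,w\rangle .
\]
They exist because $0\le A\le\mathrm{Id}$. For the same reason, $E(U(w)+U'(v))^2\ge\cE(w)+\cE(v)$.

The box is $\{1,\dots,b_J\}^2$. For $x\in H$, place $U(1_{\{x\}})$ at the site $(x,1)$ and $U'(1_{\{x\}})$ at the site $(1,x)$. For $x\in H_j$ and $1\le y<b_{j-1}$, put noise of variance $\nu_j:=b_{j-1}/(\eta^2|H_j|)$ on the pair $(x,y),(x,y+1)$, and also on the pair $(y,x),(y+1,x)$. This defines $G$, and
\[
f\cdot G=U(f(\cdot,1))+U'(f(1,\cdot))+Z(f),
\]
where the noise term $Z(f)$ is independent of $U,U'$. Let $\tau^2:=J\lambda^{-s/2}\ge1$. Put $h_{(x,1)}=h_{(1,x)}:=\tau\mu(x)/(2J)$ for $x\in H$, and $h=0$ elsewhere. Then $S(X)=\tau\xi+U(1)+U'(1)$, so
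\begin{equation}\label{close}
E(S(X)/\tau-\xi)^2=2\cE(1)/\tau^2=2\lambda^{-s/2}\le2\eta^2 .
\end{equation}

\step{3} \emph{Mixing.} By symmetry, let $Q,Q'$ be at distance at least $2$ in direction $1$, and name them so that $Q'$ contains no site with first coordinate $1$. Let $x_0\in H_j$ be the smallest first coordinate in $Q'$. For $f,g$ supported in $Q,Q'$ respectively, put $v:=f(1,\cdot)$ and $w:=g(\cdot,1)$. Then $w$ is supported in $H_j\cup\dots\cup H_J$, and $g\cdot G=U(w)+Z(g)$. Thus
\[
|w|\le\|g\cdot G\|_2,\qquad|g\cdot h|\le\tau J^{-1/2}|w|\le\eta\|g\cdot G\|_2 .
\]
The supports of $f$ and $g$ are disjoint and not adjacent, so $\Cov(f\cdot G,g\cdot G)=-\langle Av,w\rangle$.

Write $v=v_1+v_2$, where $v_2$ is the restriction of $v$ to $\bigcup_{l>j}H_l$. If $y\in H_l$ with $l>j$, then $x_0\le b_{l-1}$ and $f(x_0,y)=0$. By the Cauchy--Schwarz inequality,
\[
\mu(y)v(y)^2\le\eta^2\nu_l\sum_{1\le x<b_{l-1}}\big(f(x+1,y)-f(x,y)\big)^2 .
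\]
Summing over $y$ gives $|v_2|\le\eta\|Z(f)\|_2\le\eta\|f\cdot G\|_2$. Consequently $\cE(v_1)^{1/2}\le\cE(v)^{1/2}+|v_2|\le2\|f\cdot G\|_2$. By \eqref{corner},
\[
|\langle Av,w\rangle|\le\big(5\eta\,\cE(v_1)^{1/2}+|v_2|\big)|w|\le11\eta\|f\cdot G\|_2\|g\cdot G\|_2 .
\]
Lemma \ref{hide} gives $\rho'(X,2)\le C\eta$, whatever the numbers $b_j$ are.

\step{4} \emph{Lyapunov's condition.} The field is supported on the rectangles $H_j\times\{1,\dots,b_{j-1}\}$ and their reflections in the diagonal. On the $j$-th pair of rectangles, $\|X_k\|_p\le C\nu_j^{1/2}$. So that pair contributes at most
\[
C\eta^{-p}\,b_{j-1}^{1+p/2}\,|H_j|^{1-p/2}
\]
to $\sum_kE|X_k|^p$. Choose $b_1,\dots,b_J$ successively, so large that each contribution is at most $\eta/J$. Since $\sigma(X)\ge\tau\ge1$, we get $\sigma(X)^{-p}\sum_kE|X_k|^p\le\eta$. By \eqref{close}, $S(X)/\sigma(X)\Rightarrow\xi$ as $\eta\to0$.
\end{proof}

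\begin{proof}[Proof of the last assertion of Corollary \ref{cor}]
Consider the first example, for any $d\ge2$. Its variables have uniformly bounded moments of every order. For $\gamma=(d-2)/4$, the level $\sigma(X)R^{-\gamma}$ is at least $C^{-1}\lambda^{J/4}$, and $\lambda^{J/4}$ is a positive power of $N$. By Markov's inequality with a high moment, the sum in (b) with $\varepsilon=\eta$ is at most $\eta$ once $J$ is large. So the resulting array satisfies the condition in (b) with this $\gamma$, and the CLT fails.

The same example has $\sigma(X)^2\ge(N+1)^{d-2}$ for large $J$, which excludes $\beta=1-2/d$ in (c). To exclude $\beta=2/p$, take $n$ independent variables that equal $\pm n^{1/p}$ with probability $1/(2n)$ each and are $0$ otherwise. Then $\sigma_n^2=n^{2/p}$, and $S_n/\sigma_n$ has a compound Poisson limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BYY} B{\l}aszczyszyn, B., Yogeshwaran, D., Yukich, J.E.: Limit theory for geometric statistics of point processes having fast decay of correlations. Ann. Probab. \textbf{47}, 835--895 (2019)

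\bibitem{B} Bradley, R.C.: Introduction to Strong Mixing Conditions, vols. 1--3. Kendrick Press, Heber City (2007)

\bibitem{BT} Bradley, R.C., Tone, C.: A central limit theorem for non-stationary strongly mixing random fields. J. Theor. Probab. \textbf{30}, 655--674 (2017). arXiv:1512.01310

\bibitem{CFKS} Cycon, H.L., Froese, R.G., Kirsch, W., Simon, B.: Schr\"odinger Operators, with Application to Quantum Mechanics and Global Geometry. Springer, Berlin (1987)

\bibitem{H1} Hafouta, Y.: On the functional CLT for slowly mixing triangular arrays. arXiv:2111.05807 (2021)

\bibitem{H2} Hafouta, Y.: Convergence rates in the functional CLT for $\alpha$-mixing triangular arrays. arXiv:2107.02234 (2021)

\bibitem{J88} Janson, S.: Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs. Ann. Probab. \textbf{16}, 305--312 (1988)

\bibitem{J21} Janson, S.: A central limit theorem for $m$-dependent variables. arXiv:2108.12263 (2021)

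\bibitem{KR} Kolmogorov, A.N., Rozanov, Yu.A.: On strong mixing conditions for stationary Gaussian processes. Theory Probab. Appl. \textbf{5}, 204--208 (1960)

\bibitem{P} Peligrad, M.: On the asymptotic normality of sequences of weak dependent random variables. J. Theor. Probab. \textbf{9}, 703--715 (1996)

\bibitem{UP} Utev, S., Peligrad, M.: Maximal inequalities and an invariance principle for a class of weakly dependent random variables. J. Theor. Probab. \textbf{16}, 101--115 (2003)

\end{thebibliography}

\end{document}
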